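\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qp}{{\mathbb Q_p}}
\newcommand{\zp}{{\mathbb Z_p}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\TT}{\mathbb T}
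\newcommand{\Dc}{D_{\rm cris}}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\id}{{\rm id}}
\newcommand{\Fr}{{\rm Fr}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Leading terms, exceptional zeros and tame heights]{On exceptional zeros, tame heights and the leading terms of non-commutative $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the conjectures of Fukaya and Kato that define the non-commutative $p$-adic $L$-function of a critical motive, we compute its leading terms at Artin representations, allowing exceptional zeros and degenerate height pairings. Independently of these conjectures, we then prove a sharp non-degeneracy theorem for a tame analogue of the $p$-adic height pairing. For abelian varieties the two results give an interpolation formula in two variables which has the expected order of vanishing and a non-zero leading term at every Artin representation.
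\end{abstract}

\maketitle

\section{Introduction}

Over the past two decades non-commutative Iwasawa theory has acquired a precise conjectural framework.

The first step was the main conjecture for elliptic curves of Coates, Fukaya, Kato, Sujatha and Venjakob \cite{cfksv}. Fukaya and Kato \cite{fk} then formulated two general conjectures, on global Zeta isomorphisms and on local epsilon isomorphisms. They derived from these a $p$-adic $L$-function for a $p$-adic Lie extension $F_\infty/\Q$ and a critical motive $M$ satisfying the condition of Dabrowski and Panchishkin at $p$. Its value at an Artin representation $\rho$ is an explicit multiple of the critical $L$-value of $M(\rho^*)$. When the value is zero one asks for the leading term. Burns and Venjakob defined this by means of Bockstein maps in the cyclotomic direction and computed it in \cite[Thm.~6.7]{bv}, extending formulas of Perrin-Riou \cite{pr}. They developed the associated descent theory in \cite{bv2}.

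Besides the conjectures of Fukaya and Kato, the theorem of Burns and Venjakob has hypotheses of two kinds. Certain Euler factors must not vanish, which excludes exceptional zeros. In addition, the cyclotomic $p$-adic height pairing must be non-degenerate. For abelian varieties this is a conjecture of Schneider, and it is open in general even for elliptic curves of rank one.

Both difficulties have been studied in commutative Iwasawa theory. For degenerate pairings Bertolini and Darmon \cite{bd} introduced derived heights. Nekov\'a\v r \cite[\S\S11.5--11.7]{nek} and Sano \cite{sano} developed the corresponding descent formalism, by which main conjectures give leading terms up to $p$-adic units (see also \cite{chkll}). Exceptional zeros are the subject of conjectures of Mazur, Tate and Teitelbaum \cite{mtt} and of Greenberg \cite{gr}. Their effect on heights is studied in \cite[\S11.4]{nek}, and Benois \cite{be} found the $\mathscr L$-invariant in the leading term of Perrin-Riou's module of $L$-functions of a crystalline representation. These methods do not show that the order of vanishing is the expected one or, at a central point, that the function is non-zero.

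This article has two aims. The first is to remove both kinds of hypothesis from \cite[Thm.~6.7]{bv}. Theorem \ref{cyc} gives the order of vanishing and the exact leading term at every Artin representation at which $M(\rho^*)$ is critical and a leading term exists. Theorem \ref{exc} makes the contribution of exceptional zeros explicit, for de Rham representations and including the sign. The treatment of degenerate heights here is an application of the known formalism. The additional work lies in following the epsilon isomorphism through the vanishing Euler factors.

The second, and principal, aim is to replace the conjectural non-degeneracy of heights by a theorem. Suppose that $M$ has weight $-1$ and a semisimple $p$-adic realization. To each $\tau$ in a non-empty open subset of $\Gal(\overline\Q/\Q(\mu_{p^\infty}))$ we attach a pairing $h_\tau$ on extended Selmer groups. It is the limit of the Bockstein pairings of Dirichlet characters of order $p^n$ and prime conductor $q$, as $n\to\infty$ and the Frobenius at $q$ tends to $\tau$. Under local conditions that hold for all abelian varieties, Theorem \ref{nondeg} shows that $h_\tau$ is non-degenerate for almost all $\tau$, unless dimension or parity forces every height pairing to be degenerate. On Mordell--Weil groups this obstruction never occurs (Corollary \ref{abvar}).

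In Theorem \ref{two} we deduce that the function of Fukaya and Kato extends to a second variable in the direction $\tau$, and we compute its leading form. For an abelian variety the result needs no hypothesis beyond those which define the function. One choice of $\tau$ serves for all $\rho$, and the order of vanishing at $\rho$ is \emph{exactly} $r+e$, where $r$ is the Mordell--Weil multiplicity and $e$ is the number of exceptional zeros.

Pairings and leading terms at tame primes go back to Mazur and Tate \cite{mt}; for their relation to Tamagawa number conjectures see \cite{bmc}. Our passage to the limit is a simple case of the patching method of Taylor and Wiles \cite{tw}, and is close in spirit to the horizontal $p$-adic $L$-functions of Kriz and Nordentoft \cite{kn}. We use Nekov\'a\v r's description of heights by mixed extensions \cite{nek93} and Kummer theory in the manner of Ribet \cite{ri}. The control of a pairing by Frobenius elements in a nilpotent extension is familiar from the theory of governing fields, as in \cite{sm}.

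Our interpolation formulas, like those of \cite{bv}, presuppose the conjectures of Fukaya and Kato. We do not prove that the cyclotomic pairing itself is non-degenerate, nor, in weight $-1$, that the function of the cyclotomic variable alone is non-zero.

The article is arranged as follows. In \S2 and \S3 we collect the linear algebra of determinants and leading terms. In \S4 we recall the construction of Fukaya and Kato. The cyclotomic formulas are proved in \S5. In \S6, which uses no conjecture, we study tame heights, and in \S7 we prove the formula in two variables.

\section{Preliminaries}

\subsection{Notation}
The prime $p$ is odd. We write $L$ for a finite extension of $\qp$ and $\cO$ for its valuation ring, and set $\tilde\cO=W(\overline{\mathbb F}_p)\otimes_\zp\cO$ and $\tilde L=\tilde\cO[1/p]$. A fixed generator of $\zp(1)$ identifies $\mu_{p^n}$ with $\Z/p^n$ and the vector space $L(1)$ with $L$. We write $\Fr_\ell$ for an arithmetic Frobenius at $\ell$, $\varphi_\ell$ for its inverse and $\varphi$ for the crystalline Frobenius.

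Let $\chi$ be the cyclotomic character and $\lambda=\log_p\chi$. Let $\gamma$ be a topological generator of the Galois group $\Gamma$ of the cyclotomic $\zp$-extension of $\Q$, and let $\theta:G_\Q\to\Gamma\to\zp$ send $\gamma$ to $1$. Thus $\lambda=\lambda(\gamma)\theta$. Finally $\nu:G_\qp\to\zp$ is the unramified homomorphism with $\nu(\Fr_p)=1$.

\subsection{Determinant functors}\label{dets}
We use the determinant functor $\dd$ of \cite[\S2.1]{bv}. A \emph{trivialization} of a perfect complex $C$ is an isomorphism $a:\one\to\dd(C)^{-1}$. It may be defined only after extension of scalars from $\cO$ to $\tilde\cO$, which we suppress.

Suppose that the coefficient ring is a domain. If $C$ becomes acyclic over its field of fractions, we let $\ch(C,a)$ be the scalar obtained by composing $a$ with the resulting isomorphism $\dd(C)^{-1}\cong\one$. Otherwise we put $\ch(C,a)=0$.

If $C=[P\xrightarrow{d}P']$ is placed in degrees $1$ and $2$, an isomorphism $\iota:P\to P'$ defines a trivialization $\langle\iota\rangle$, and
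\[ \ch(C,\langle\iota\rangle)=\det(\iota^{-1}d). \]
For $C=[P\xrightarrow{d}P]$ in degrees $0$ and $1$ there is likewise an isomorphism $\langle\id\rangle:\one\to\dd(C)$, and the associated scalar is $\det(d)$. These isomorphisms are multiplicative in short exact sequences that are compatible with the maps $\iota$.

We shall also use Cayley's formula \cite[App.~A]{gkz}. Let $P$ be an acyclic complex of based vector spaces and $a$ the trivialization given by the bases. Then $\ch(P,a)$ is, up to a fixed sign, an alternating product of certain non-zero minors of the differentials. Any based complex with the same ranks for which these minors are non-zero is acyclic and satisfies the same formula.

\section{Leading terms}

Let $R=L[[t_1,\dots,t_k]]$ and let $C$ be a perfect complex over $R$. Assume that $C_0=L\otimes^{\mathbb L}_RC$ is acyclic outside degrees $1$ and $2$, and that $X=H^1(C_0)$ and $X'=H^2(C_0)$ have the same dimension $m$. Then $C$ is represented by $[P\xrightarrow{\Phi}P']$, where $P$ and $P'$ are free of rank $m$ and
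\[ \Phi\equiv t_1\beta_1+\dots+t_k\beta_k \pmod{(t_1,\dots,t_k)^2}. \]
The maps $\beta_i:X\to X'$ are the \emph{Bockstein maps}. If $C$ is formed from Galois cochains of a representation twisted by $(1+t)^{-\mu}$, for an additive character $\mu$, then the formula for the coboundary shows that
\begin{equation}\label{cup} \beta(x)=-\mu\cup x. \end{equation}
Thus $\beta$ is the negative of the map $\mathfrak B$ of \cite[\S3.1]{bv}.

A trivialization $b$ of $C_0$ can be written as $u\langle\iota\rangle$ with $u\in\tilde L^\times$ and $\iota:X\cong X'$. For a linear map $f:X\to X'$ we set $\det_b(f)=u\det(\iota^{-1}f)$.

Suppose now that $R=L[[t]]$. Let $X_j\subseteq X$ be the image of $\Phi^{-1}(t^jP')$, and $X'_j\subseteq X'$ the image of $t^{-j}(\Phi P\cap t^jP')$. Then $X_1=X$, $X_0'=0$, and $t^{-j}\Phi$ induces the \emph{derived Bockstein maps}
\[ X_j/X_{j+1}\xrightarrow{\ \sim\ }X'_j/X'_{j-1}\qquad(j\ge1). \]
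If $\bigcap_jX_j=0$, we split both filtrations and take the sum of these maps to obtain an isomorphism $\beta^{\rm der}:X\to X'$. Its determinant is independent of the splittings. The next lemma is a special case of the results of \cite[\S11.6]{nek} and \cite[Thm.~2.13]{sano} when $k=1$.

\begin{lem}\label{alg}
Let $a$ be a trivialization of $C$ and $a_0$ the induced trivialization of $C_0$.
\begin{itemize}
\item[(i)] One has $\ch(C,a)=\det_{a_0}(\sum_it_i\beta_i)$ modulo terms of degree greater than $m$.
\item[(ii)] Let $k=1$. Then $\ch(C,a)\ne0$ if and only if $\bigcap_jX_j=0$. In this case its order of vanishing is $\sum_{j\ge1}\dim X_j$ and its leading coefficient is $\det_{a_0}(\beta^{\rm der})$.
\end{itemize}
\end{lem}

\begin{proof}
Choose bases of $P$ and $P'$ and write $a=u\langle\id\rangle$ with $u$ a unit. Then $\ch(C,a)=u\det\Phi$, which gives (i). If $k=1$, we may choose the bases so that $\Phi$ is diagonal with entries $t^{j_1},\dots,t^{j_m}$, where $1\le j_i\le\infty$. Then $X_j$ is spanned by the basis vectors with $j_i\geq j$. If all $j_i$ are finite, we may take $\beta^{\rm der}$ to be the identity matrix. This gives (ii).
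\end{proof}

\section{The $p$-adic $L$-functions of Fukaya and Kato}

\subsection{Galois cohomology}\label{gal}
Let $V$ be a $\qp$-representation of $G_\Q$ which is unramified almost everywhere and satisfies the condition of Dabrowski and Panchishkin:
\begin{itemize}
\item[(DP)] $V$ is de Rham at $p$, and has a $G_\qp$-stable subspace $\hat V$ for which $D_{\rm dR}(\hat V)$ maps isomorphically to the tangent space $D_{\rm dR}(V)/D^0_{\rm dR}(V)$.
\end{itemize}
For an Artin representation $\rho$ over $L$ we put
\[ W=V\otimes\rho^*,\quad \hat W=\hat V\otimes\rho^*,\quad\tilde W=W/\hat W,\quad Z=W^*(1),\quad\hat Z=\tilde W^*(1),\quad\tilde Z=\hat W^*(1). \]
Let $S$ be a finite set of prime numbers containing $p$ and all primes that ramify in $V$ or $\rho$. Put $U={\rm Spec}\,\Z[1/S]$, and let $G_S$ be its fundamental group. The letter $\ell$ denotes a prime in $S\setminus\{p\}$.

We follow the notation of \cite[\S4.1, \S6.2]{bv}, except that \emph{cohomology written without a field or scheme is that of $\qp$}. The polynomial $P_\ell(W,u)$ is $\det(1-u\varphi_\ell\mid W^{I_\ell})$, and $P_p(W,u)$ is $\det(1-u\varphi\mid\Dc(W))$. The local hypotheses of \cite[Thm.~6.7]{bv} are
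\begin{itemize}
\item[(A)] $P_\ell(W,1)P_\ell(Z,1)\ne0$ for all $\ell$;
\item[(B)] $P_p(W,1)P_p(Z,1)\ne0$;
\item[(C)] $P_p(\tilde W,1)P_p(\tilde Z,1)\ne0$.
\end{itemize}
None of them is assumed unless we say so. We shall sometimes use the following weakening of (C), which permits exceptional zeros:
\begin{itemize}
\item[(C$'$)] on $\Dc(\tilde W)$ and on $\Dc(\tilde Z)$ one has $\ker(1-\varphi)=\ker(1-\varphi)^2$.
\end{itemize}

Put $D'=\Dc(\tilde Z)^*$, with the transposed action of $\varphi$, and $D''=\Dc(W)/\Dc(\hat W)$. The tangent space of $\tilde Z$ is zero, and those of $\hat W$ and $W$ coincide. We therefore have complexes
\begin{align*}
\cE'&=\RG_{/f}(\hat W)\cong[D'\xrightarrow{1-\varphi}D'] &&\text{in degrees }1,2,\\
\cE''&=\RG_f(W)/\RG_f(\hat W)=[D''\xrightarrow{1-\varphi}D''] &&\text{in degrees }0,1,\\
\cE_\ell&=\RG_f(\Q_\ell,W)=[W^{I_\ell}\xrightarrow{1-\varphi_\ell}W^{I_\ell}] &&\text{in degrees }0,1.
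\end{align*}
The first isomorphism is the local duality $\RG_{/f}(\hat W)\cong\RG_f(\tilde Z)^*[-2]$ that enters the definition of epsilon isomorphisms in \cite[\S3.3]{fk}.

Let $W_u=W\otimes_L L[[u]]$, where $G_\qp$ acts on the second factor by $(1+u)^{-\nu}$. The above constructions are functorial. Applying them to $W_u/u^k$ and passing to the limit gives complexes
\begin{equation}\label{unr}
\cE'_u=\bigl[D'[[u]]\xrightarrow{1-(1+u)^{-1}\varphi}D'[[u]]\bigr],\qquad
\cE''_u=\bigl[D''[[u]]\xrightarrow{1-(1+u)\varphi}D''[[u]]\bigr].
\end{equation}

\begin{lem}\label{local}\leavevmode
\begin{itemize}
\item[(i)] If $P_p(W,1)\ne0$, then $\RG_f(\hat W)\cong\RG_f(W)$. If $P_p(Z,1)\ne0$, then $\RG_{/f}(W)\cong\RG_{/f}(\tilde W)$.
\item[(ii)] Assume {\rm(B)}. Then the image of $H^1(\hat W)$ in $H^1(W)$ is $H^1_f(W)$, and the connecting map $\delta:H^0(\tilde W)\to H^1(\hat W)$ induces an isomorphism $H^0(\tilde W)\cong H^1(\cE')$.
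\item[(iii)] Assume {\rm(C$'$)}. Then $\nu\cup:H^0(\tilde W)\to H^1_f(\tilde W)$ is bijective. Both $H^1(\cE')$ and $H^2(\cE')=H^2(\hat W)$ identify with $(D')^{\varphi=1}$, and the identity map of this space is induced by $-\nu\cup:H^1(\hat W)\to H^2(\hat W)$.
\end{itemize}
\end{lem}

\begin{proof}
If $P_p(W,1)\ne0$, then $\cE''$ is acyclic. This is the first claim of (i), and the second is the dual of the first for $Z$.

Assume (B). By (i) the image of $H^1(\hat W)$ lies in $H^1_f(W)$, and $H^1_f(\hat W)$ already maps isomorphically onto $H^1_f(W)$. Hence the kernel $\delta H^0(\tilde W)$ is a complement to $H^1_f(\hat W)$. Also $\delta$ is injective, since $H^0(W)\subseteq\Dc(W)^{\varphi=1}=0$. This proves (ii).

By \eqref{cup}, $-\nu\cup$ induces the Bockstein map of $\cE'_u$. On $(D')^{\varphi=1}$ the differential in \eqref{unr} is $u+O(u^2)$. This proves the second claim of (iii). The first follows in the same way from $\RG_f(\tilde W_u)$.
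\end{proof}

For a morphism of complexes $Q\to\RG(W)$ we let $C(Q)$ be the mapping fibre of
\[ \RG(U,W)\to\cone(Q\to\RG(W))\oplus\bigoplus_\ell\RG_{/f}(\Q_\ell,W). \]
Then $C(\RG_f(W))=\RG_f(\Q,W)$, while $C_0:=C(\RG(\hat W))$ is the Selmer complex $SC(\hat W,W)$ of \cite{bv}. The complex $SC_U(\hat W,W)$ is defined like $C_0$, with $\RG(\Q_\ell,W)$ in place of $\RG_{/f}(\Q_\ell,W)$. Its definition makes sense with integral coefficients.

We put $X=H^1(C_0)$ and $X'=H^2(C_0)$, and write $Y$ for the analogue of $X$ for $Z$. Global duality \cite[\S6.3]{nek} identifies $X'$ with $Y^*$.

\subsection{The conjectures}\label{conj}
Let $F_\infty/\Q$ be a $p$-adic Lie extension which contains the cyclotomic $\zp$-extension and is unramified at the finite primes outside $S$. Let $G$ be its Galois group and $\Lambda$ the Iwasawa algebra of $G$. Let $V$ be the $p$-adic realization of a motive $M$ over $\Q$. A stable lattice $T\subset V$ gives modules $\TT=\Lambda\otimes T$ and $\hat\TT=\Lambda\otimes(T\cap\hat V)$. As in \cite[\S6.2]{bv} we are given an isomorphism $\alpha:\dd(\TT^+)\cong\dd(\hat\TT)$.

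We write (FK) for Conjectures 2.3.2 and 3.4.3 of \cite{fk}, together with the conjectures on motivic cohomology that their formulation requires (see \cite[\S4.3, \S6.1]{bv}). They provide isomorphisms
\[ \zeta:\one\to\dd(\RG_c(U,\TT))^{-1},\qquad\epsilon:\one\to\dd(\RG(\hat\TT))\,\dd(\hat\TT). \]
The first is defined over $\Lambda$, and the second over $W(\overline{\mathbb F}_p)[[G]]$. They exist for all such coefficient rings and representations, and commute with change of coefficients. If a prime $q$ is removed from $U$, then $\zeta$ is multiplied by the isomorphism $\langle\id\rangle$ of $[\TT\xrightarrow{1-\varphi_q}\TT]$.

The cone of $\RG_c(U,\TT)\to SC_U(\hat\TT,\TT)$ is $\RG(\hat\TT)\oplus\TT^+$. The $p$-adic $L$-function is the trivialization $\cL_U$ of $SC_U(\hat\TT,\TT)$ obtained from $\zeta$, $\epsilon^{-1}$ and $\alpha$.

Let $\rho$ be an Artin representation of $G$ for which $N=M(\rho^*)$ is critical. Under (FK) one has $H^0(\Q,W)=H^0(\Q,Z)=0$ (see \cite[\S6.3]{bv}). Further, the motivic cohomology groups $H^1_f(N)$ and $H^1_f(N^*(1))$ have the same dimension $r$, and they give rational structures on $H^1_f(\Q,W)$ and $H^1_f(\Q,Z)$. We fix bases of these two groups and put
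\[ \cA(\rho)=\frac{L^*(N)}{\Omega_\infty(N)R_\infty(N)}\cdot\Omega_p(N)\cdot\Gamma(\hat V)^{-1}\in\tilde L^\times. \]
Here $L^*(N)$ is the leading coefficient at $0$ of the complex $L$-function, with no Euler factor removed. The periods $\Omega_\infty,\Omega_p$, the regulator $R_\infty$ and the gamma factor are those of \cite[\S6.1, \S6.3]{bv}. Their definitions do not involve (A), (B), (C) or the $p$-adic height.

Base change of $(SC_U(\hat\TT,\TT),\cL_U)$ along $g\mapsto\rho(g)(1+t)^{\theta(g)}$ gives a trivialized complex $(C_U,a_U)$ over $\cO[[t]]$. It is the Selmer complex of a lattice $T_\rho\subset W$ twisted by $(1+t)^{-\theta}$. We put
\[ \cL_{U,\rho}(t)=\ch(C_U,a_U). \]
By \cite[Prop.~3.8, Lem.~3.13]{bv}, its leading coefficient is the leading term $\cL_U^*(\rho)$ of Burns and Venjakob whenever the latter is defined.

Over $L[[t]]$ let $C$ be the Selmer complex with the unramified condition at each $\ell$. It reduces to $C_0$, and the cone of $C_U\to C$ is the sum of the twisted complexes $\cE_\ell$. Define a trivialization $a$ of $C$ by $a_U=a\cdot\prod_\ell\langle\id\rangle$, and put $\cL_\rho=\ch(C,a)$. Then
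\begin{equation}\label{imprim}
\cL_{U,\rho}(t)=\cL_\rho(t)\prod_\ell P_\ell\bigl(W,(1+t)^{\theta(\Fr_\ell)}\bigr).
\end{equation}
Each factor of the product is an explicit non-zero power series, because $\theta(\Fr_\ell)\neq0$. The second function considered in \cite[Thm.~6.7]{bv} differs only in that the product is restricted to primes with infinite ramification in $F_\infty$. It therefore suffices to study $\cL_\rho$. We write $\beta_\cyc:X\to X'$ for the Bockstein map of $C$, and $h_\cyc$ for the corresponding pairing on $X\times Y$.

\section{The interpolation formula for critical motives}

In this section we assume (FK) and that $N$ is critical.

\subsection{The general formula}
Put $C_1=C(\RG_f(\hat W))$. There are exact triangles
\begin{equation}\label{tri}
C_1\to C_0\to\cE'\to,\qquad C_1\to\RG_f(\Q,W)\to\cE''\to,
\end{equation}
and hence an isomorphism
\begin{equation}\label{detiso}
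\dd(C_0)^{-1}\cong\dd(\RG_f(\Q,W))^{-1}\,\dd(\cE'')\,\dd(\cE')^{-1}.
\end{equation}
Let $\iota_f:H^1_f(\Q,W)\to H^2_f(\Q,W)=H^1_f(\Q,Z)^*$ send the first motivic basis to the dual of the second. We define the \emph{canonical trivialization} $b$ of $C_0$ to be $\langle\iota_f\rangle\langle\id\rangle\langle\id\rangle$ under \eqref{detiso}.

\begin{prop}\label{key}
The reduction of $a$ modulo $t$ is $\cA(\rho)\,b$.
\end{prop}

\begin{proof}
We regroup the factors in the proof of \cite[Thm.~6.7]{bv} so that no acyclicity is needed. Each complex $C(Q)$ receives a map from $\RG_c(U,W)$ with cone $Q\oplus W^+\oplus\bigoplus_\ell\cE_\ell$, compatibly with change of $Q$. Thus \eqref{detiso}, multiplied by $\prod_\ell\dd(\cE_\ell)$, is the composite
\begin{align*}
\dd(SC_U(\hat W,W))^{-1}&\cong\dd(\RG_c(U,W))^{-1}\,\dd(W^+)^{-1}\,\dd(\RG(\hat W))^{-1}\\
&\cong\dd(\RG_f(\Q,W))^{-1}\prod_\ell\dd(\cE_\ell)\cdot\dd(\RG_f(W))\,\dd(\RG_f(\hat W))^{-1}\,\dd(\cE')^{-1}.
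\end{align*}

By its defining property, the specialization of $\zeta$ at $\rho$ is $L^*(N)/\Omega_\infty(N)R_\infty(N)$ times the product of the following maps: $\langle\iota_f\rangle$; the maps $\eta_\ell(W)=\langle\id\rangle$; the map $\eta_p(W)$; and the map given by the Betti and de Rham bases and the comparison isomorphisms. Here $\eta_p$ cancels the two copies of $\Dc$ in $\RG_f$ by the identity. The specialization of $\epsilon$ is the product of $\Gamma(\hat V)$, $\eta_p(\hat W)$, the dual of $\eta_p(\tilde Z)$, and $\epsilon_{\rm dR}(\hat W)$.

The tangent spaces of $\hat W$ and $W$ coincide, so $\eta_p(W)\eta_p(\hat W)^{-1}$ is the map $\langle\id\rangle$ of $\cE''$. The factor of $\epsilon^{-1}$ that comes from $\eta_p(\tilde Z)$ is the trivialization $\langle\id\rangle$ of $\cE'$. Finally, the Betti and de Rham bases, the comparison isomorphisms, $\epsilon_{\rm dR}(\hat W)^{-1}$ and $\alpha$ compose to $\Omega_p(N)$, by the definition of this period. Hence $a_U$ reduces to $\cA(\rho)\,b\cdot\prod_\ell\langle\id\rangle$.
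\end{proof}

\begin{thm}\label{cyc}
Put $m=\dim X$, and let $(X_j)_j$ be the filtration of $X$ defined by $C$.
\begin{itemize}
\item[(i)] One has $\cL_\rho(t)=\cA(\rho)\det_b(\beta_\cyc)\,t^m+O(t^{m+1})$.
\item[(ii)] The function $\cL_\rho$ is non-zero if and only if $\bigcap_jX_j=0$. In this case its order of vanishing is $\sum_{j\ge1}\dim X_j$, and its leading coefficient is
\[ \frac{L^*(N)}{\Omega_\infty(N)R_\infty(N)}\cdot\Omega_p(N)\cdot\Gamma(\hat V)^{-1}\cdot{\det}_b(\beta_\cyc^{\rm der}). \]
\item[(iii)] If $M$ is pure of weight different from $-1$, then $\cL_\rho\ne0$.
\end{itemize}
\end{thm}

\begin{remark}
Assume (A), (B) and (C). Then $\cE'$ and $\cE''$ are acyclic, $m=r$, and
\[ {\det}_b(\beta_\cyc)=(-1)^r\,\frac{P_p(W,1)\,P_p(\hat W^*(1),1)}{P_p(\hat W,1)}\,R_p(N), \]
where $R_p(N)$ is the $p$-adic regulator of \cite{bv}. If $R_p(N)\ne0$, then claim (i) and \eqref{imprim} give the formula of \cite[Thm.~6.7]{bv}.
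\end{remark}

\begin{proof}[Proof of Theorem \ref{cyc}]
The group $H^0(C_0)$ is contained in $H^0(\Q,W)=0$, and $H^3(C_0)$ is a quotient of $H^3_c(U,W)=H^0(\Q,Z)^*=0$. By \eqref{tri} the Euler characteristic of $C_0$ is zero. Thus Lemma \ref{alg} applies to $C$, and (i) and (ii) follow from Proposition \ref{key}.

For (iii), let $\psi$ be a character of $\Gamma$ of finite order. As $\psi$ is even, $N'=M(\rho^*\psi^{-1})$ is critical. One of $N'$ and $N'^*(1)$ has weight at least $0$, so its motivic $H^1_f$ vanishes by definition. Hence $r=0$ for $N'$, and $\RG_f(\Q,W\otimes\psi^{-1})$ is acyclic. For all but finitely many $\psi$ the spaces $D'$ and $D''$ of this twist are zero and its complexes $\cE_\ell$ are acyclic. So $C_U$ has a specialization that is rationally acyclic, and is therefore generically acyclic.
\end{proof}

\subsection{Exceptional zeros}
We now compute $\det_b(\beta_\cyc)$ under (C$'$) in the following two cases:
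\begin{itemize}
\item[(I)] $P_p(W,1)\ne0$, and either $r=0$ or $P_p(Z,1)\ne0$;
\item[(II)] $P_p(Z,1)\ne0$ and $r=0$.
\end{itemize}
If $M$ is pure and satisfies the monodromy-weight conjecture at $p$, then (I) holds in weights at most $-1$, and (II) holds in all other weights.

For $\mu\in\{\lambda,\nu\}$ we define a map $\cup_\mu:J\to J'$. In case (I), $J$ is $X$ if $r=0$, and is the image of the natural map $H^0(\tilde W)\to X$ otherwise. We put $J'=H^2(\hat W)$ and $\cup_\mu(x)=\mu\cup x_p$, where $x_p\in H^1(\hat W)$ is the component of $x$ at $p$. In case (II), let $H=H^1(C(\RG(W)))$ be the Selmer group with no condition at $p$. We put $J=H^0(\tilde W)$, let $J'$ be the cokernel of $H\to H^1(\tilde W)$, and let $\cup_\mu$ be the cup product with $\mu$.

Let $e'$ and $e''$ be the multiplicities of the eigenvalue $1$ of $\varphi$ on $D'$ and $D''$, and put $e=e'+e''$. Let $E^*$ be the product of $1-\omega$ over all eigenvalues $\omega\ne1$ of $\varphi$ on $D'\oplus D''$. We shall see that $\cup_\nu$ is bijective. In the manner of Greenberg \cite{gr} we may therefore set
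\[ \mathscr L(W)=(-1)^{e'}\det(\cup_\nu^{-1}\circ\cup_\lambda). \]

If $r=0$ we put $R_p^{\rm norm}=1$. If $r>0$ and $\mathscr L(W)\ne0$, then $K=\{x\in X:\lambda\cup x_p=0\}$ is a complement to $J$, and so identifies with $H^1_f(\Q,W)$. We then let $R^{\rm norm}_p$ be the determinant of $\lambda\cup:K\to H^2_f(\Q,W)$ in the motivic bases (compare \cite[\S11.4]{nek}). Finally we use the variable $s$ with $1+t=\exp(-\lambda(\gamma)s)$, which corresponds to twisting $W$ by $\exp(s\lambda)$.

\begin{thm}\label{exc}
Assume {\rm(C$'$)} and either {\rm(I)} or {\rm(II)}. Then $\cup_\nu$ is bijective and $m=r+e$, so that $\cL_\rho$ vanishes to order at least $r+e$. If $r=0$ or $\mathscr L(W)\ne0$, then
\[ \cL_\rho=\cA(\rho)\cdot E^*\cdot\mathscr L(W)\cdot R_p^{\rm norm}\cdot s^{r+e}+O(s^{r+e+1}). \]
\end{thm}

\begin{proof}
With respect to $s$ the Bockstein map is $\beta=\lambda\cup$. By Theorem \ref{cyc}(i) we must compute $m$ and $\det_b(\beta)$.

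In case (I), $\cE''$ is acyclic, $e''=0$ and $C_1\cong\RG_f(\Q,W)$. The space $J$ maps isomorphically to $H^1(\cE')$: this is clear if $r=0$, and follows from Lemma \ref{local}(ii) otherwise. Hence \eqref{tri} gives exact sequences
\[ 0\to H^i_f(\Q,W)\to H^i(C_0)\to H^i(\cE')\to0\qquad(i=1,2), \]
and $X=H^1_f(\Q,W)\oplus J$. By Lemma \ref{local}(iii), $\cup_\nu$ is bijective and $m=r+e$. The same lemma shows that $b=E^*\langle\iota\rangle$, where $\iota:X\to X'$ is any isomorphism that induces $\iota_f$ on the subspaces and $-\cup_\nu$ on the quotients.

If $r=0$, this gives $\det_b(\beta)=E^*\mathscr L(W)$. If $r>0$ and $\mathscr L(W)\ne0$, project the basis of $H^1_f(\Q,W)$ to $K$ along $J$. This changes the basis of $X$ by a unipotent matrix. Since $\beta(K)\subseteq H^2_f(\Q,W)$, the matrix of $\beta$ becomes block triangular, and $\det_b(\beta)=E^*\mathscr L(W)R^{\rm norm}_p$.

In case (II) we have $H^2(W)=H^0(Z)^*=0$. Since $\RG_f(\Q,W)$ is acyclic, Lemma \ref{local}(i) gives
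\[ H[-1]\cong C(\RG(W))\cong\RG_{/f}(W)\cong\RG_{/f}(\tilde W). \]
Thus $H^1(\tilde W)=H\oplus H^1_f(\tilde W)$, and $\cup_\nu$ is bijective by Lemma \ref{local}(iii). Each $C(Q)$ is the fibre of $H[-1]\to\cone(Q\to\RG(W))$. In particular $\RG(\tilde W)[-1]\to C_0$ identifies $J$ with $X$ and $J'$ with $X'$.

We compare $C$ with an artificial deformation in the unramified direction. By Nakayama's lemma $H^2(W_u)=0$, so $H\to H^1(W)$ lifts to a morphism $H[[u]][-1]\to\RG(W_u)$. Use this morphism to form complexes $C(Q)$ over $L[[u]]$, for $Q=\RG(\hat W_u)$, $\RG_f(\hat W_u)$ and $\RG_f(W_u)$. Call the first of them $C_u$. The last is acyclic, again by Nakayama's lemma. The triangles \eqref{tri} and the trivialization $b$ extend over $L[[u]]$, and \eqref{unr} gives
\[ \ch(C_u,b)=\det(1-(1+u)^{-1}\varphi\mid D')\det(1-(1+u)\varphi\mid D'')=(-1)^{e''}E^*u^e+O(u^{e+1}). \]
The morphism $\RG(\tilde W)[-1]\to C_0$ extends to both deformations. Hence, up to one common sign, the Bockstein maps of $C_u$ and $C$ are $-\cup_\nu$ and $\cup_\lambda$. The first is bijective, so Lemma \ref{alg}(i) shows that $m=e$ and that its determinant with respect to $b$ is $(-1)^{e''}E^*$. Therefore
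\[ {\det}_b(\beta)=(-1)^{e''}E^*\det(-\cup_\nu^{-1}\circ\cup_\lambda)=E^*\mathscr L(W).\qedhere \]
\end{proof}

\begin{example}
Under the reciprocity map $\nu$ and $\lambda$ correspond to $\ord_p$ and $-\log_p$. For an elliptic curve with split multiplicative reduction and Tate period $q$, and for trivial $\rho$, one finds $e'=1$, $e''=0$, $E^*=1$ and $\mathscr L(W)=\log_p(q)/\ord_p(q)$. This agrees with \cite{mtt,gs}. For an odd Dirichlet character that is trivial on $G_\qp$ one has $\hat W=0$, $e'=0$ and $e''=1$. Here $H$ is the annihilator of the relevant $p$-unit $v$, and $\mathscr L(W)=-\log_p(v)/\ord_p(v)$, as in \cite{gross}.
\end{example}

\section{Tame height pairings}

No conjecture is assumed in this section. Let $V$ be a \emph{semisimple} representation as in \S\ref{gal} which is \emph{pure of weight $-1$} at almost all primes. We call an Artin representation $\rho$ of $G_\Q$ \emph{admissible} if $W$ satisfies (A), (B) and (C$'$). These conditions hold whenever the Weil--Deligne representations of $V$ are pure and Frobenius semisimple. We fix an admissible $\rho$.

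By (A) one has $SC_U(\hat W,W)\cong C_0$. By Lemma \ref{local}(ii) there are exact sequences
\begin{equation}\label{ext}
0\to H^0(\tilde W)\to X\to H^1_f(\Q,W)\to0,\qquad0\to H^0(\tilde Z)\to Y\to H^1_f(\Q,Z)\to0.
\end{equation}
They are split by the maps $\RG_f(\Q,W)\cong C(\RG_f(\hat W))\to C_0$ and their analogues for $Z$.

\subsection{The definition}
Let $\cT$ be the set of $\tau\in\Gal(\overline\Q/\Q(\mu_{p^\infty}))$ none of whose eigenvalues on $V$ is a root of unity. For $\tau\in\cT$ the same is then true on $W$ and on $Z$.

\begin{lem}\label{lie}
The set $\cT$ is open and non-empty. If $\cH$ is the kernel of the action of $G_\Q$ on $W\oplus L(1)$, then $H^1(G_\Q/\cH,W\oplus Z\oplus L(1))=0$.
\end{lem}

\begin{proof}
Only finitely many roots of unity have degree at most $\dim V$ over $\qp$, so $\cT$ is open.

Let $\fg$ be the Lie algebra of the image of $G_\Q$ in ${\rm GL}(V\oplus\qp(1))$. It acts semisimply, and so is reductive. Let $\fg_0$ be the kernel of $d\chi$. If some $\Xi\in\fg_0$ is invertible on $V$, then $\exp(p^k\Xi)$ comes from an element of $\cT$ for large $k$.

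Suppose that there is no such $\Xi$. Let $\mathfrak h$ be a Cartan subalgebra of $\fg\otimes\mathbb C_p$. The product of the weights of $\mathfrak h$ on $V$ vanishes on $\mathfrak h\cap\ker d\chi$, so one weight equals $j\cdot d\chi$ for some $j\in\mathbb C_p$. The invariant polynomial $\Xi\mapsto\det(\Xi-j\,d\chi(\Xi)\mid V)$ vanishes on $\mathfrak h$, and hence on $\fg\otimes\mathbb C_p$. By Sen's theorem \cite{sen} this algebra contains the Hodge--Tate operator, whose eigenvalues are integers and on which $d\chi=1$. Thus $j\in\Z$. It follows that every $g$ in an open subgroup of $G_\Q$ has $\chi(g)^j$ as an eigenvalue on $V$. Taking for $g$ a power of a Frobenius element contradicts the fact that the weight is odd. So $\cT\ne\emptyset$.

The group $G_\Q/\cH$ has Lie algebra $\fg$. The $\fg$-module $W\oplus Z\oplus L(1)$ is semisimple, and it has no invariants because $\cT\ne\emptyset$. The cohomology of a reductive Lie algebra in such a module vanishes \cite[Thm.~10]{hs}. As group cohomology embeds in Lie algebra cohomology \cite[V.2.4.10]{laz}, the last claim follows.
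\end{proof}

A class in $X$ is represented by a cocycle $x:G_S\to W$ together with elements $a_v\in W$, for $v\in S$, such that
\[ x_v:=x|_{G_{\Q_v}}-da_v \]
is zero for $v\neq p$ and takes values in $\hat W$ for $v=p$. Let $(y,(b_v)_v)$ similarly represent a class in $Y$. We form cup products of cochains with the pairing $\langle\,,\rangle:W\times Z\to L(1)$. Since $x_v\cup y_v=0$, the restriction of $x\cup y$ to $G_{\Q_v}$ is the coboundary of $a_v\cup y-x_v\cup b_v$.

The group $H^2(G_S,L(1))$ injects into the sum of its localizations. So there is a cochain $c:G_S\to L(1)$ with $dc=-x\cup y$, that is,
\begin{equation}\label{heis}
c(gg')=c(g)+gc(g')+\langle x(g),gy(g')\rangle.
\end{equation}
For each $v\in S$ the cochain
\[ c_v=c+a_v\cup y-x_v\cup b_v \]
is a cocycle on $G_{\Q_v}$, and Kummer theory gives its class a valuation $\ord_v(c_v)\in L$. The valuations identify $H^1(G_S,L(1))=\Z[1/S]^\times\otimes L$ with $L^S$. We may therefore \emph{normalize} $c$ so that $\ord_v(c_v)=0$ for all $v\in S$. It is then unique up to a coboundary, and coboundaries vanish on $\ker\chi$.

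\begin{defn}
For $\tau\in\cT$ the \emph{tame height pairing} $h_\tau:X\times Y\to L$ is given by
\[ h_\tau(x,y)=c(\tau)+\langle(\tau-1)^{-1}x(\tau),\,y(\tau)\rangle, \]
where $c$ is normalized. We write $\beta_\tau:X\to Y^*=X'$ for the associated map.
\end{defn}

This expression is bilinear, and it depends only on the classes of $x$ and $y$. Indeed, if the first class is zero and $x=dw$, then $c=-w\cup y$ is normalized. If the second is zero and $y=dw'$, then $c=x\cup w'$ is normalized. In both cases the expression vanishes, in the second because $\tau$ preserves $\langle\,,\rangle$.

To explain the definition, note that the cup product of the two classes lies in $H^2_c(U,L(1))$. It is represented by $(x\cup y,(a_v\cup y-x_v\cup b_v)_v)$, and hence, after adding the coboundary of $(c,0)$, by $(0,(c_v)_v)$. For an additive character $\mu$ of $G_S$ the duality pairing therefore satisfies
\begin{equation}\label{sum}
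\langle\mu\cup x,y\rangle=\pm\sum_{v\in S}\inv_v(\mu\cup c_v),
\end{equation}
with a sign that depends only on conventions (compare \cite[\S11.3]{nek}). This applies to $h_\cyc$. It also holds modulo $p^n$ if all cochains are integral and $\mu$ has values in $\Z/p^n$.

Let $\phi$ be an arithmetic Frobenius element at a place of $\overline\Q$ above a prime $q\notin S$ with $q\equiv1\pmod{p^n}$. The place identifies $\mu_{p^n}$ with a subgroup of $\mathbb F_q^\times$, and so defines a character
\[ \theta_{\phi,n}:G_\Q\to\Gal(\Q(\mu_q)/\Q)=\mathbb F_q^\times\xrightarrow{\ \varepsilon(q-1)/p^n\ }\mu_{p^n}=\Z/p^n. \]
Here $\varepsilon=\pm1$ is a universal sign, which is fixed in the next proof.

\begin{lem}\label{finite}
Suppose that $x$ and the $a_v$ lie in a stable lattice $T_\rho\subset W$, that $y$ and the $b_v$ lie in $T_\rho^*(1)$, and that $c$ is normalized and integral. Suppose also that $(\phi-1)a_q=x(\phi)$ with $a_q\in T_\rho$. Let $x^{(q)}$ be the class in $H^1(SC_{U\setminus\{q\}}(\hat T_\rho,T_\rho))$ obtained by adjoining $a_q$ to the $a_v$. Then
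\[ \langle-\theta_{\phi,n}\cup x^{(q)},y\rangle\equiv c(\phi)+\langle a_q,y(\phi)\rangle\pmod{p^n}. \]
\end{lem}

\begin{proof}
Apply \eqref{sum} to $S\cup\{q\}$. No element $b_q$ is needed, since $x_q=0$. For $v\in S$ the character is unramified at $v$ and $\ord_v(c_v)=0$, so the local term vanishes. The cocycle $c_q=c+a_q\cup y$ is unramified. Modulo $p^n$ it is therefore an $\cO$-linear combination of Kummer classes of units $\upsilon\in\Z_q^\times$. Such a class takes the value $\upsilon^{(q-1)/p^n}$ at $\phi$, and the reciprocity map sends $\upsilon$ to $\upsilon^{-1}\in\Gal(\Q(\mu_q)/\Q)$. So the left hand side equals $\varepsilon c_q(\phi)$ times a universal sign. We take $\varepsilon$ to be this sign.
\end{proof}

\subsection{Non-degeneracy}
Enlarge $L$ so that all constituents of $W$ are absolutely irreducible. We call a constituent $W'$ \emph{orthogonal} if it carries a non-zero symmetric equivariant pairing $W'\times W'\to L(1)$. Consider the condition
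\begin{itemize}
\item[(P)] for each constituent $W'$ of $W$ the spaces $H^1_f(\Q,W')$ and $H^1_f(\Q,W'^*(1))$ have the same dimension, and this dimension is even if $W'$ is orthogonal.
\end{itemize}

\begin{thm}\label{nondeg}\leavevmode
\begin{itemize}
\item[(i)] There is a subset $\cT_0\subseteq\cT$, whose complement in $\cT$ has Haar measure zero, such that $h_\tau$ is non-degenerate for every $\tau\in\cT_0$ and every admissible $\rho$ for which $W$ satisfies {\rm(P)}.
\item[(ii)] Conversely, if $\rho$ is admissible and some linear combination of $h_\cyc$ and the pairings $h_\tau$ is non-degenerate, then $W$ satisfies {\rm(P)}.
\end{itemize}
\end{thm}

\begin{remark}
By (ii), condition (P) is implied by the non-degeneracy hypothesis of \cite{bv}, and it cannot be omitted from (i).
\end{remark}

\begin{proof}[Proof of Theorem \ref{nondeg}]
There are only countably many Artin representations, so for (i) we may fix $\rho$. All cocycles $x$ and $y$ as above restrict to $G_\Q$-equivariant homomorphisms on $\cH$. Let $\cZ\subseteq\cH$ be their common kernel. For $\sigma\in\cZ$ and $\tau\in\cT$, formula \eqref{heis} gives
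\begin{equation}\label{shift}
h_{\sigma\tau}(x,y)=h_\tau(x,y)+c(\sigma).
\end{equation}
Thus $B_\sigma(x,y)=c(\sigma)$ is a bilinear form on $X\times Y$, and $\sigma\mapsto B_\sigma$ is a continuous homomorphism on $\cZ$. Let $\cB$ be the $L$-span of its image. In the first two steps we show that $\cB$ contains a non-degenerate form.

\emph{Step 1: commutators.} For $\sigma_1,\sigma_2\in\cH$ the commutator $[\sigma_1,\sigma_2]$ lies in $\cZ$. Comparing $c(\sigma_1\sigma_2)$ with $c(\sigma_2\sigma_1)$ gives
\begin{equation}\label{comm}
B_{[\sigma_1,\sigma_2]}(x,y)=\langle x(\sigma_1),y(\sigma_2)\rangle-\langle x(\sigma_2),y(\sigma_1)\rangle.
\end{equation}
Let $\cB_1$ be the span of these forms. They factor through $H^1_f(\Q,W)\times H^1_f(\Q,Z)$.

Let $(W_i)_i$ be the distinct constituents of $W\oplus Z$, and put $H_i=H^1_f(\Q,W_i)$. Define $i^*$ by $W_{i^*}\cong W_i^*(1)$. Evaluation of cocycles gives an equivariant homomorphism
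\[ \cH\to\mathcal M:=\bigoplus_i\Hom_L(H_i,W_i). \]
The $L$-span of its image is a subrepresentation. By Schur's lemma it has the form $\bigoplus_i\Hom(H_i/H_i',W_i)$ for subspaces $H_i'\subseteq H_i$. The classes in $H_i'$ vanish on $\cH$, so $H_i'=0$ by Lemma \ref{lie}. Thus the image spans $\mathcal M$. By bilinearity we may substitute arbitrary $f,g\in\mathcal M$ for $\sigma_1,\sigma_2$ in \eqref{comm} and still obtain an element of $\cB_1$.

Decompose $W$ into irreducible summands, and $Z$ dually. The resulting form is block diagonal, and the block of any summand isomorphic to $W_i$ is
\[ H_i\times H_{i^*}\to L,\qquad(x,y)\mapsto\langle f_i(x),g_{i^*}(y)\rangle-\langle g_i(x),f_{i^*}(y)\rangle. \]
Take linear forms $l$ on $H_i$ and $l'$ on $H_{i^*}$, and vectors $w\in W_i$ and $w'\in W_{i^*}$ with $\langle w,w'\rangle=1$. Let $f=l\otimes w$ and $g=l'\otimes w'$. If $i\ne i^*$ the block is $l\otimes l'$, so $\cB_1$ induces all bilinear forms on $H_i\times H_{i^*}$. If $i=i^*$ the pairing on $W_i$ is alternating or symmetric, and the block is $l\otimes l'+l'\otimes l$ or $l\otimes l'-l'\otimes l$ respectively. So $\cB_1$ induces all symmetric, respectively all alternating, forms on $H_i$.

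By (P), in each case the determinant of the block is a non-zero polynomial on $\cB_1$. Hence some $B\in\cB_1$ is non-degenerate on $H^1_f(\Q,W)\times H^1_f(\Q,Z)$.

\emph{Step 2: exceptional classes.} Let $\kappa:G_S\to\zp(1)$ be the Kummer cocycle of $p$. We claim that $\kappa(\cZ)\ne0$. If not, $\kappa|_\cH$ factors through $\cH/\cZ$. This group is a finitely generated $\zp$-module that embeds equivariantly in a sum of copies of $W$ and $Z$. For $\tau\in\cT$ the endomorphism $\tau-1$ of $\cH/\cZ$ is thus injective and has finite cokernel. But $\tau$ acts trivially on $\zp(1)$, so $\kappa|_\cH=0$. By Lemma \ref{lie} the class of $\kappa$ in $H^1(G_S,L(1))$ is then zero, which is false.

Now let $x$ and $y$ be the images in \eqref{ext} of $\bar a\in H^0(\tilde W)$ and $\bar b\in H^0(\tilde Z)$. They are represented by zero cocycles, with lifts $a_p,b_p$ of $\bar a,\bar b$ and with $a_\ell=b_\ell=0$. Then $c$ is a cocycle, $c_\ell=c$ and $c_p=c+da_p\cup b_p$. Hence
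\[ B_\sigma(x,y)=-\ord_p(\delta\bar a\cup\bar b)\,\kappa(\sigma). \]
Up to sign, $\ord_p(\delta\bar a\cup\bar b)$ is the local duality pairing of $\nu\cup\delta\bar a\in H^2(\hat W)$ with $\bar b$. By Lemma \ref{local}(ii) and (iii) it is a perfect pairing on $H^0(\tilde W)\times H^0(\tilde Z)$.

Choose $\sigma\in\cZ$ with $\kappa(\sigma)\ne0$, and put $r=\dim H^1_f(\Q,W)$. In bases adapted to \eqref{ext}, the coefficient of $k^r$ in $\det(B_\sigma+kB)$ is the product of the determinant of $B$ on the quotients and that of $B_\sigma$ on the subspaces. It is non-zero, so $\cB$ contains a non-degenerate form.

\emph{Step 3: measure.} Fix $\tau\in\cT$. The polynomial $B'\mapsto\det(h_\tau+B')$ is non-zero on $\cB$, because its top degree part $\det B'$ is. The image of $\cZ$ in $\cB$ is a free $\zp$-module of finite rank that spans $\cB$. In coordinates on this module the polynomial is still non-zero, so its zero set has measure zero. By \eqref{shift}, $h_{\sigma\tau}$ is non-degenerate for almost all $\sigma\in\cZ$. The set $\cT$ is a union of cosets $\cZ\tau$, and $\tau\mapsto\det h_\tau$ is continuous on it. Claim (i) now follows from Fubini's theorem.

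To prove (ii), note that $\hat W$ and $\tilde W$ have no Hodge--Tate weight in common. So the subspaces in (DP) are respected by all morphisms, and each pairing in question is an orthogonal sum over the irreducible summands of $W$. We may thus assume that $W$ is irreducible. Non-degeneracy gives $\dim X=\dim Y$. By \eqref{ext} and the perfect pairing of Step 2, this is the first part of (P).

Suppose that $W$ is orthogonal, and identify $Z$ with $W$. For $y=x$ the cochain $c(g)=\frac12\langle x(g),x(g)\rangle$ satisfies \eqref{heis}. Substituting $x=x_v+da_v$ and using that $\hat W$ is isotropic, one finds that $c_v$ is the coboundary of $\frac12\langle a_v,a_v\rangle$. So $c$ is normalized, and $h_\cyc(x,x)=0$ by \eqref{sum}. With $w=(\tau-1)^{-1}x(\tau)$ one also has
\[ h_\tau(x,x)=\tfrac12\langle\tau w,\tau w\rangle-\tfrac12\langle w,w\rangle=0. \]
Thus $\dim X$ is even. Applied to exceptional classes, the same calculation shows that the perfect pairing of Step 2 is alternating. So $\dim H^0(\tilde W)$ is even, and hence so is $\dim H^1_f(\Q,W)$.
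\end{proof}

\subsection{Abelian varieties}
Let $A$ be an abelian variety over $\Q$ such that $V=V_p(A^\vee)$ satisfies (DP). This holds if, over some finite extension of $\qp$, $A$ has semistable reduction with ordinary abelian part.

\begin{cor}\label{abvar}
Every Artin representation is admissible for $V$. Let $F/\Q$ be a finite Galois extension.
\begin{itemize}
\item[(i)] For almost all $\tau\in\cT$ the pairing $h_\tau$ of the regular representation of $\Gal(F/\Q)$ is non-degenerate on $(A^\vee(F)\otimes\qp)\times(A(F)\otimes\qp)$.
\item[(ii)] If the $p$-primary part of the Tate--Shafarevich group of $A^\vee$ over $F$ is finite, then {\rm(P)} holds for every representation $\rho$ of $\Gal(F/\Q)$.
\end{itemize}
\end{cor}

\begin{proof}
The representation $V$ is semisimple by Faltings \cite{fa}. Its Weil--Deligne representations are pure and Frobenius semisimple, by \cite[Exp.~IX]{sga} and \cite{ci} and the semisimplicity of the Frobenius endomorphism of an abelian variety over a finite field. This gives admissibility.

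Let $A'$ be the Weil restriction of $A^\vee$ from $F$ to $\Q$, and extend scalars to $\overline\Q_p\cong\mathbb C$. By \cite{fa} we have $V_p(A')\otimes\overline\Q_p=\bigoplus_iW_i\otimes M_i$, where the $W_i$ are distinct and irreducible and $\End(A')\otimes\overline\Q_p=\prod_i\End(M_i)$. Hence
\[ A'(\Q)\otimes\overline\Q_p=\bigoplus_iH_i^{\rm MW}\otimes M_i\quad\text{with}\quad H_i^{\rm MW}\subseteq H^1_f(\Q,W_i). \]

Fix a polarization of $A'$. The Weil pairing is a sum of pairings $\langle\,,\rangle_i\otimes m_i$, where $m_i:M_i\times M_{i^*}\to\overline\Q_p$ is perfect. The N\'eron--Tate pairing is non-degenerate and has the same adjoint involution, namely that of Rosati. It is therefore a sum of pairings $n_i\otimes m_i$ with $n_i$ perfect on $H_i^{\rm MW}\times H_{i^*}^{\rm MW}$. The Weil pairing is alternating and the N\'eron--Tate pairing is symmetric. So if $W_i$ is orthogonal, then $m_i$ is alternating, and hence so is $n_i$.

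Thus the spaces $H_i^{\rm MW}$ satisfy the numerical conditions in (P). Under the hypothesis of (ii) they are the full Selmer groups, which proves (ii). For (i), repeat Steps 1 and 3 of the preceding proof with $H_i^{\rm MW}$ in place of $H_i$, using the splittings of \eqref{ext}.
\end{proof}

\section{The interpolation formula in two variables}

We return to the setting of \S\ref{conj} and assume (FK). Let $M$ be pure of weight $-1$, so that all its Artin twists are critical, and suppose that $V$ is semisimple.

Fix $\tau\in\cT_0$. By Chebotarev's theorem there are Frobenius elements $\phi_n$, at primes $q_n\notin S$ with $q_n\equiv1\pmod{p^n}$, which converge to $\tau$ in $G_S$. Put $\theta_n=\theta_{\phi_n,n}$ and $U_n=U\setminus\{q_n\}$. The compositum of $F_\infty$ with the field cut out by $\theta_n$ has group $G\times\Z/p^n$. As $\theta_n$ is even, $\alpha$ extends by base change to this group. We write $\cL_{U_n}$ for the associated $p$-adic $L$-function. Its value at a representation is defined when the specialized Selmer complex is acyclic.

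\begin{thm}\label{two}
After passing to a subsequence of $(\phi_n)_n$, the following holds for every admissible Artin representation $\rho$ of $G$ that satisfies {\rm(P)}.
\begin{itemize}
\item[(i)] There is a unique element $\cL_{\rho,\tau}$ of the total quotient ring of $\tilde\cO[[t,z]]$ such that
\[ \cL_{\rho,\tau}(\xi-1,\xi'-1)=\lim_{n\to\infty}\cL_{U_n}(\rho\otimes\xi^\theta\xi'^{\,\theta_n}) \]
for all $\xi,\xi'\in\mu_{p^\infty}$ with $(\xi-1,\xi'-1)$ outside the zero set of some non-zero element of $\cO[[t,z]]$.
\item[(ii)] This function is regular at the origin, and $\cL_{\rho,\tau}(t,0)=\det(1-\tau^{-1}\mid W)\,\cL_{U,\rho}(t)$.
\item[(iii)] Put $e=\dim H^0(\qp,\tilde W)$. The order of vanishing of $\cL_{\rho,\tau}$ at the origin is exactly $r+e$, and its leading form is
\[ \det(1-\tau^{-1}\mid W)\prod_\ell P_\ell(W,1)\cdot\frac{L^*(N)\,\Omega_p(N)}{\Omega_\infty(N)R_\infty(N)\,\Gamma(\hat V)}\cdot{\det}_b(t\beta_\cyc+z\beta_\tau). \]
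The coefficient of $z^{r+e}$ in this form is non-zero.
\end{itemize}
\end{thm}

\begin{remark}
The leading form depends on $\tau$ but not on the sequence. By (iii), the order of vanishing is $r+e$ along all but at most $r+e$ lines through the origin, and these include lines arbitrarily close to the cyclotomic line $z=0$. The theorem also recovers both $r$ and $L^*(N)/\Omega_\infty(N)R_\infty(N)$ from values at twists whose Selmer complexes are acyclic.
\end{remark}

\begin{proof}[Proof of Theorem \ref{two}]
By a diagonal argument we may fix $\rho$. We pass to subsequences without further comment.

\emph{The limit complex.} Put $\Lambda_n=\cO[[t,z]]/((1+z)^{p^n}-1)$. Base change of $\cL_{U_n}$ gives a trivialization $a_n$ of the Selmer complex $SC_{U_n}$ of $T_\rho\otimes\Lambda_n$, where $G_\Q$ acts on $\Lambda_n$ by $(1+t)^{-\theta}(1+z)^{-\theta_n}$. Represent this complex by a minimal complex $P_n$ of based free $\Lambda_n$-modules. Represent $C_U$ by a complex $P$ of based free $\cO[[t]]$-modules. Extension by zero from $U_n$ to $U$ gives an exact triangle
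\begin{equation}\label{qtri}
P_n/z\xrightarrow{\ f_n\ }P\to\bigl[T_\rho[[t]]\xrightarrow{1-(1+t)^{\theta(\phi_n)}\phi_n^{-1}}T_\rho[[t]]\bigr]\to,
\end{equation}
and with respect to it $a_n\bmod z=a_U\langle\id\rangle$.

Reducing \eqref{qtri} modulo the maximal ideal shows that the ranks of the $P_n$ are bounded, and we may assume that they are constant. Lift the differentials of $P_n$ to matrices over the compact ring $\cO[[t,z]]$. We may assume that these matrices, and those of the $f_n$, converge. Since $(1+z)^{p^n}-1$ tends to zero, the limits define a complex $P_\infty$ over $\cO[[t,z]]$ and a morphism $f_\infty:P_\infty/z\to P$.

Write $a_n$ as a unit $u_n$ times the trivialization given by the bases. Since $\tilde\cO$ is not compact, the convergence of $u_n$ needs an argument. The restriction of $\theta_n$ to $G_\qp$ is $k_n\nu$ modulo $p^n$ for some $k_n\in\zp$. So the factors of $a_n$ that come from $\epsilon$ and $\alpha$ arise by the base change $1+u\mapsto(1+z)^{k_n}$ from a single isomorphism over $\tilde\cO[[t,u]]$, attached to the local twist by $(1+t)^{-\theta}(1+u)^{-\nu}$. That isomorphism is a unit $\omega(t,u)$ times one defined over $\cO[[t,u]]$. As $\zeta$ is defined over $\Lambda_n$, we obtain
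\[ u_n\in\omega\bigl(t,(1+z)^{k_n}-1\bigr)\cdot\Lambda_n^\times. \]
By the compactness of $\zp$ and $\cO[[t,z]]^\times$, we may assume that suitable lifts of the $u_n$ converge to a unit. This defines a trivialization $a_\infty$ of $P_\infty$. We put $\cL_{\rho,\tau}=\ch(P_\infty,a_\infty)$.

\emph{The fibre at $z=0$.} Put $\Delta=\det(1-\tau^{-1}\mid W)\neq0$. For large $n$, \eqref{qtri} shows that $\Delta$ annihilates the cohomology of $\cone(f_n)/t$. This is a bounded complex of free $\cO$-modules, so multiplication by $\Delta$ on it is null-homotopic. The homotopies have a convergent subsequence, and hence the same holds for $\cone(f_\infty)/t$. Thus $f_\infty$ is a quasi-isomorphism over $L[[t]]$.

Over this ring, and for large $n$, $f_n$ carries $a_n\bmod z$ to
\[ \det\bigl(1-(1+t)^{\theta(\phi_n)}\phi_n^{-1}\mid W\bigr)\,a_U. \]
The determinant tends to $\Delta$, because $\theta(\tau)=0$. By Cayley's formula for $\cone(f_n)$, the relation is an identity between $u_n\bmod z$, this determinant, a fixed unit and certain minors with non-zero limits. We may therefore pass to the limit, and $f_\infty$ carries $a_\infty\bmod z$ to $\Delta a_U$.

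It follows that Lemma \ref{alg} applies to $P_\infty$ over $L[[t,z]]$, and that (ii) holds. Moreover, $f_\infty$ identifies the fibre of $P_\infty$ at the origin with $C_0$, and its Bockstein map for $t$ with $\beta_\cyc$. By (A) and Proposition \ref{key}, it identifies the trivialization of this fibre with
\begin{equation}\label{origin}
\Delta\prod_\ell P_\ell(W,1)\,\cA(\rho)\,b.
\end{equation}

\emph{The Bockstein map for $z$.} Take $x\in X$ and $y\in Y$. Since $(\phi_n-1)^{-1}$ converges on $W$, we may scale them so that Lemma \ref{finite} applies to $\phi_n$ for all large $n$. Represent $x^{(q_n)}$ by a cocycle $x_n$ of $P_n/(t,z)$. We may assume that the $x_n$ converge to a cocycle $x_\infty$ of $P_\infty/(t,z)$. Each $f_n(x_n)$ represents $x$, and hence so does $f_\infty(x_\infty)$.

Represent the duality pairing with $y$ by a morphism of complexes $y^*:P/t\to\cO[-2]$. The trace maps for $U_n$ and $U$ are compatible with extension by zero, so $y^*f_n$ is the pairing with $y$ over $U_n$. Let $d_n'$ be the coefficient of $z$ in the lifted differential of $P_n$ at $t=0$. Since $\Lambda_n/(t,z^2,p^n)=(\cO/p^n)[z]/(z^2)$, formula \eqref{cup} shows that $d'_nx_n$ represents $-\theta_n\cup x^{(q_n)}$ modulo $p^n$. Lemma \ref{finite} gives
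\[ y^*f_n(d_n'x_n)\equiv c(\phi_n)+\langle(\phi_n-1)^{-1}x(\phi_n),y(\phi_n)\rangle\pmod{p^n}. \]
In the limit we obtain $y^*f_\infty(d'_\infty x_\infty)=h_\tau(x,y)$. So the Bockstein map for $z$ is $\beta_\tau$.

\emph{Conclusion.} By \eqref{ext} we have $\dim X=r+e$, and $\beta_\tau$ is bijective by Theorem \ref{nondeg}(i). Claim (iii) thus follows from Lemma \ref{alg}(i) and \eqref{origin}.

In particular $P_\infty$ is generically acyclic. Let $g\in\cO[[t,z]]$ be the product of the minors in Cayley's formula for $P_\infty$. If $g(\xi-1,\xi'-1)\ne0$, then the corresponding minors of $P_n$ are non-zero at this point for large $n$. The values in (i) are therefore defined, and they converge to $\cL_{\rho,\tau}(\xi-1,\xi'-1)$. Finally, by the Weierstrass preparation theorem an element of $\tilde\cO[[t,z]]$ that vanishes at all points $(\xi-1,\xi'-1)$ is zero. This gives uniqueness.
\end{proof}

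\begin{cor}
Let $M=h^1(A)(1)$ for an abelian variety $A$ over $\Q$ that satisfies {\rm(DP)}, and assume {\rm(FK)}. Then the conclusions of Theorem \ref{two} hold for every Artin representation $\rho$ of $G$.
\end{cor}

\begin{proof}
For each finite Galois extension $F/\Q$ in $F_\infty$, the comparison of motivic and Galois cohomology that is part of (FK) says that $A^\vee(F)\otimes\qp=H^1_f(F,V)$. This is the hypothesis of Corollary \ref{abvar}(ii). Hence every $\rho$ is admissible and satisfies (P).
\end{proof}

\end{document}
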